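\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A direct proof of the Glasner property for irreducible linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

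\begin{document}

\begin{abstract}
Bulinski and Fish proved that if a finitely generated irreducible subgroup of $\SL_d(\bZ)$ has connected Zariski closure, then it moves every set of more than $\epsilon^{-C}$ points of $\bT^d$ to an $\epsilon$-dense set. Their proof rests on the effective equidistribution theorem of He and de Saxc\'e. We prove the same result without sum-product estimates, expanders, or any earlier theorem on equidistribution of random walks. The main observation is that such a group contains long approximate arithmetic progressions. Together with the Cauchy--Schwarz inequality, this shows that an atomless stationary measure is the Haar measure. Rational points are handled by strong approximation and Hua's bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Glasner \cite{Gl} showed in 1979 that every infinite subset of $\bT=\bR/\bZ$ has integer dilates that are as dense as one likes. Berend and Peres \cite{BP} made this quantitative, and Alon and Peres \cite{AP} showed by a second moment argument that $\epsilon^{-2-o(1)}$ points suffice for an $\epsilon$-dense dilate. On $\bT^d$ we measure density in the sup metric.

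\begin{mydef}
An action $G\curvearrowright\bT^d$ is \textit{$k(\epsilon)$-uniformly Glasner} if, for all small $\epsilon>0$, every $Y\subset\bT^d$ with more than $k(\epsilon)$ points has an $\epsilon$-dense image $gY$ with $g\in G$.
\end{mydef}

Polynomial bounds $k(\epsilon)$ were found by Kelly and L\^e \cite{KL} for the semigroup of all integer matrices, by Dong \cite{Dong} for $\SL_d(\bZ)$, and by Bulinski and Fish \cite{BF1} for irreducible groups generated by finitely many unipotent elements.

\subsection{Groups with connected Zariski closure}

Our purpose is to give a simpler proof of the following theorem. The condition $d\geq2$ is implicit in the original statement.

\begin{mainthm}[Bulinski--Fish {\cite[Theorem A]{BF2}}]\label{thm:A}
Let $d\geq2$, and let $G\leq\SL_d(\bZ)$ be finitely generated and irreducible on $\bR^d$, with Zariski-connected Zariski closure. Then there is $C_G>0$ such that, for every $\epsilon>0$ and every $Y\subset\bT^d$ with $|Y|>\epsilon^{-C_G}$, some $gY$ with $g\in G$ is $\epsilon$-dense.
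\end{mainthm}

From now on $G$ denotes such a group, $\lambda$ is the Haar probability measure on $\bT^d$, and $e(t)=e^{2\pi it}$.

The proof in \cite{BF2} feeds the theorem of He and de Saxc\'e \cite{HS}, which extends that of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, into the Alon--Peres argument. Nearly all the difficulty lies in that theorem. Its proof uses a discretized sum-product theorem in simple algebras, the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SGV}, the theory of random walks on reductive groups, and a multiscale analysis of large Fourier coefficients. However, Theorem~\ref{thm:A} needs no rate of equidistribution. It needs only the next two statements, both of which we prove directly.

\begin{mainthm}\label{thm:B}
There is a finitely supported probability measure $\mu$ on $G$, whose support generates $G$ as a semigroup, such that $\frac1N\sum_{t=1}^N\mu^{*t}*\delta_z\to\lambda$ for every $z\in\bT^d\setminus(\bQ^d/\bZ^d)$.
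\end{mainthm}

\begin{mainthm}\label{thm:C}
There are $c,C>0$ such that, for every $z\in\bT^d$ of finite order $q$ and every $m\in\bZ^d\setminus\{0\}$,
$$\Big|\frac1{|Gz|}\sum_{x\in Gz}e(m\cdot x)\Big|\leq C\Big(\frac{|m|^d}{q}\Big)^{c}.$$
\end{mainthm}

Neither statement is new: both follow from \cite{HS}, and Theorem~\ref{thm:B} also from the work of Benoist and Quint \cite{BQ}. Frisch and Vigdorovich \cite{FV} recently gave a short classification of stationary measures for $\SL_d(\bZ)$ and for irreducible groups containing a nontrivial unipotent element. For general $G$ they appeal to He and de Saxc\'e.

\subsection{The method}

Our proof of Theorem~\ref{thm:B} uses nothing deeper than martingale convergence. In place of unipotent elements we use approximate arithmetic progressions in $G$ (Lemma~\ref{lem:AP}). We cut an atomless stationary measure into small cubes and average its images along a progression. Summing a geometric series then shows that a fixed fraction of the measure is Haar, and hence that all of it is.

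Several ideas here are borrowed. Producing a Haar component from positive entropy is modelled on the treatment of $\times a,\times b$ in \cite{BLMV}. Averaging the Fourier transforms of small pieces of a measure follows Hochman's proof of Host's theorem \cite{Ho}. The contraction inequality of Lemma~\ref{lem:walk} is used as in \cite{EM,BQ}.

For Theorem~\ref{thm:C} we run the polynomial method of \cite{BF1} modulo prime powers, where unipotent elements are plentiful even if $G$ has none. This part quotes Hua's bound, standard facts on semisimple groups, and the strong approximation theorem. The last of these also underlies the earlier proof, through \cite{SGV}.

In Section~\ref{sec:final} we deduce Theorem~\ref{thm:A}. The same deduction gives the polynomial theorem of \cite{BF2} in a few lines.

\section{Tools}

We write $|\cdot|$ for the Euclidean norm on $\bR^d$ and for the Euclidean distance to $0$ in $\bT^d$, and $\|\cdot\|$ for the operator norm. We put $\widehat\sigma(m)=\int e(m\cdot x)\,d\sigma(x)$. Limits of measures are weak limits.

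The first lemma is the second moment argument of Alon and Peres. A qualitative version appears in \cite{FS}.

\begin{lemma}\label{lem:moment}
For every $K\geq1$ there is $C=C(K,d)$ with the following property. Let $y_1,\dots,y_k\in\bT^d$, let $\kappa_1,\kappa_2,\dots$ be probability measures on a set $S$ of integer $d\times d$ matrices, and put
$$a(m,z)=\limsup_{N\to\infty}\Big|\int e(m\cdot gz)\,d\kappa_N(g)\Big|.$$
Suppose that, for all $m\in\bZ^d\setminus\{0\}$, all $0<t\leq1$ and all $i$, at most $(2|m|/t)^K$ indices $j$ satisfy $a(m,y_i-y_j)>t$. If $k>\epsilon^{-C}$, then $\{gy_1,\dots,gy_k\}$ is $\epsilon$-dense for some $g\in S$.
\end{lemma}

\begin{proof}
We may assume $\epsilon<\frac12$. The tent function $\psi(x)=\prod_{i=1}^d\epsilon^{-1}(1-|x_i|/\epsilon)_+$ on $\bT^d$ has Fourier coefficients $\widehat\psi(m)=\prod_i\big(\frac{\sin\pi\epsilon m_i}{\pi\epsilon m_i}\big)^2$. Thus $\widehat\psi(0)=1$, $\sum\widehat\psi(m)=\epsilon^{-d}$ and $\sum\widehat\psi(m)|m|^{1/2}\ll_d\epsilon^{-2d}$.

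Suppose no $g\in S$ works. For each $g\in S$ there is $\alpha$ with $\sum_i\psi(gy_i-\alpha)=0$, so that $1\leq\sum_{m\neq0}\widehat\psi(m)\,|\frac1k\sum_ie(m\cdot gy_i)|$. Apply Cauchy--Schwarz, integrate against $\kappa_N$ and let $N\to\infty$. This gives
$$\epsilon^d\leq\sum_{m\neq0}\widehat\psi(m)b(m),\qquad\text{where } b(m)=\frac1{k^2}\sum_{i,j}a(m,y_i-y_j).$$
For $t=k^{-1/(K+1)}$ the hypothesis gives $b(m)\leq t+(2|m|/t)^K/k\leq(3|m|)^Kt$. Since $b(m)\leq1$, we also have $b(m)\leq(3|m|)^{1/2}t^{1/(2K)}$. Hence $k^{1/(2K(K+1))}\ll_d\epsilon^{-3d}$, which fails if $C$ is large.
\end{proof}

\begin{thm}[Weyl; Hua, see {\cite[Theorem 7.1]{Va}}]\label{thm:hua}
Let $f\in\bR[x]$ have degree at most $D$ and $f(0)=0$. Then $\lim_N\frac1N\sum_{n=1}^Ne(f(n))$ is zero if some coefficient of $f$ is irrational. It is $O_D(q^{-1/(2D)})$ if the coefficients are rational with least common denominator $q$.
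\end{thm}

Let $\cA$ be the real algebra spanned by $G$. By irreducibility, $\cA v=\bR^d$ for every $v\neq0$. The next lemma is a general position statement in the spirit of \cite{AMS}.

\begin{lemma}\label{lem:generic}
For every $\eta>0$ there are a finite set $F\subset G$ and $c>0$ such that, for every real matrix $A$ with $d$ columns and every $v\in\bR^d$, the inequality $|A\gamma v|\geq c\|A\||v|$ fails for at most a proportion $\eta$ of the $\gamma\in F$.
\end{lemma}

\begin{proof}
Let $r=\dim\cA$. A connected algebraic group is an irreducible variety, so $G$ is not covered by finitely many proper subspaces of $\cA$. Choosing elements one at a time, we find $F\subset G$ with $|F|\geq r/\eta$ such that any $r$ elements of $F$ span $\cA$. For unit vectors $\xi,v$, the functional $X\mapsto\xi\cdot Xv$ is nonzero on $\cA$, so it cannot vanish at $r$ elements of $F$. By compactness there is $c>0$, independent of $\xi$ and $v$, such that $|\xi\cdot\gamma v|<c$ for fewer than $r$ elements $\gamma\in F$. Given $A\neq0$, take $\xi=A^Tu/\|A\|$, where $u$ is a unit vector with $|A^Tu|=\|A\|$.
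\end{proof}

\begin{lemma}\label{lem:walk}
There are $0<s\leq1$, $C>0$ and a finitely supported probability measure $\mu$, whose support generates $G$ as a semigroup, such that the product $w_t=h_1\cdots h_t$ of independent elements of law $\mu$ satisfies
\begin{align}
\bE|w_tv|^{-s}&\leq2^{-t}|v|^{-s}&&\text{for all }v\in\bR^d\setminus\{0\},\label{eq:expand}\\
\limsup_{t\to\infty}\bP(|w_tx|\leq r)&\leq Cr^s&&\text{for all }x\in\bT^d\setminus\{0\}\text{ and }r>0.\label{eq:repel}
\end{align}
\end{lemma}

\begin{proof}
Take $F$ and $c$ from Lemma~\ref{lem:generic} with $\eta=8^{-d}$, and decrease $c$ so that $\|\gamma^{-1}\|\leq1/c$ on $F$. The group $G$ is infinite, since otherwise it would be trivial by connectedness, and hence reducible. So we can choose $h\in G$ with $R=\|h\|$ as large as we like. Define $s$ by $R^s=8$. As $\det h=1$, we have $\|h^{-1}\|\leq R^{d-1}$. For a unit vector $v$ and $\gamma$ uniform in $F$, it follows that
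$$\bE|h\gamma v|^{-s}\leq(cR)^{-s}+\eta\,(cR^{1-d})^{-s}=c^{-s}/4.$$
This is at most $\frac13$ when $R$ is large. Let $\mu$ be the law of $h\gamma$, mixed with a small multiple of the uniform measure on a finite symmetric generating set. Then \eqref{eq:expand} holds for $t=1$, and so for all $t$.

On the torus we get $\bE|w_1x|^{-s}\leq\frac12|x|^{-s}+C'$ for all $x\neq0$. Indeed, near $0$ this is \eqref{eq:expand}, and elsewhere $|w_1x|$ is bounded below. Iterating gives $\limsup_t\bE|w_tx|^{-s}\leq2C'$, and Markov's inequality gives \eqref{eq:repel}.
\end{proof}

We fix these $\mu$, $s$ and $w_t$, and let $C_\mu$ be the largest norm in the support of $\mu$.

The next lemma is the key step. The progression will be $(h')^ih^{L-i}$, for two elements $h,h'$ that are both close to a multiple of a projection. To find the projection we use the familiar device of a limit matrix of least rank.

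\begin{lemma}[Progression lemma]\label{lem:AP}
For every integer $L\geq1$ and every $\delta>0$ there are $g_0,\dots,g_L\in G$ and a real matrix $B\neq0$ such that $\|g_i-g_0-iB\|\leq\delta\|B\|$ for all $i$.
\end{lemma}

\begin{proof}
Let $\cS$ be the closure of $\bR_{>0}G$ in $\cA$, which is a semigroup. Let $\cT$ be the set of all limits
$$(P,\Delta)=\lim_{n\to\infty}\big(a_nh_n,\ b_n(h_n'-h_n)\big),\qquad h_n,h_n'\in G,\quad a_n,b_n>0,\quad a_n/b_n\to0.$$
The set $\cT$ is closed, and so it is stable under $(P,\Delta)\mapsto(xPy,x\Delta y)$ for $x,y\in\cS$.

\textbf{Step 1:} \textit{$\cT$ contains a pair with $P\neq0$ and $\Delta\neq0$.} For every $g\in G$ there is a unit vector $v$ with $|gv|\leq1$, so \eqref{eq:expand} gives $\bP(w_t=g)\leq2^{-t}$. Hence at least $2^t$ elements of $G$ have norm in $[1,C_\mu^t]$, and some shell $R\leq\|g\|\leq2R$ contains $\gg2^t/t$ of them. The pigeonhole principle now gives $h_n\neq h_n'$ in $G$ with $\|h_n'-h_n\|/\|h_n\|\to0$. Normalize and pass to a subsequence.

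\textbf{Step 2:} \textit{$\cT$ contains a pair $(E,B_0)$ with $E^2=E$ and $EB_0E=B_0\neq0$.} Let $\pi\in\cS$ be nonzero and of least rank. By Lemma~\ref{lem:generic} we may replace $\pi$ by some $\pi\gamma$ so that $\pi^2\neq0$. Then $\pi^2$ has the same rank as $\pi$, so $\bR^d=V\oplus\ker\pi$, where $V=\pi\bR^d$. We extend endomorphisms of $V$ by zero on $\ker\pi$.

Take $(P,\Delta)$ from Step 1. Two applications of Lemma~\ref{lem:generic} with $\eta<\frac12$ give $x,y\in G$ such that $P_1=\pi xPy\pi$ and $\Delta_1=\pi x\Delta y\pi$ are both nonzero. They are endomorphisms of $V$, and $P_1\in\cS$ is invertible on $V$ by minimality of the rank. Let $P_2$ be the positive multiple of $P_1$ with determinant $\pm1$ on $V$. Its positive powers are bounded, since otherwise a limit of $P_2^n/\|P_2^n\|$ would be a nonzero element of $\cS$ of smaller rank. Their closure is a compact subsemigroup of $\operatorname{GL}(V)$, hence a group. Therefore $P_1^{-1}\in\cS$, and we take $(E,B_0)=(P_1^{-1}P_1,P_1^{-1}\Delta_1)$.

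\textbf{Step 3.} Take sequences $h_n,h_n',a_n,b_n$ for the pair $(E,B_0)$. Since $a_n/b_n\to0$, we also have $a_nh_n'\to E$. Put $g_i=(h_n')^ih_n^{L-i}$. For $0\leq i<L$,
$$a_n^{L-1}b_n(g_{i+1}-g_i)=(a_nh_n')^i\cdot b_n(h_n'-h_n)\cdot(a_nh_n)^{L-1-i}\longrightarrow E^iB_0E^{L-1-i}=B_0.$$
So the lemma holds with $B=B_0/(a_n^{L-1}b_n)$ once $n$ is large.
\end{proof}

\section{Proof of equidistribution for irrational points}

A probability measure $\nu$ on $\bT^d$ is \textit{stationary} if $\mu*\nu=\nu$. For a random element $g$ of $G$, we write $\bE[g\nu]$ for the average of the image measures. For $R\geq1$, let $\tau$ be the first time at which $\|w_\tau\|\geq R$, and put $W_R=w_\tau$. This time is almost surely finite by \eqref{eq:expand}, and $R\leq\|W_R\|\leq C_\mu R$.

The following is Furstenberg's martingale argument, applied at a stopping time; compare \cite[Proposition 2.1]{FV}.

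\begin{lemma}\label{lem:mart}
If $\nu$ is stationary and $g\in G$, then $\bE[W_Rg\nu]\to\nu$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For continuous $f$, the sequence $M_t=\int f(w_tx)\,d\nu(x)$ is a bounded martingale. So it converges almost surely, and $\bE M_\tau=\int f\,d\nu$. Choose $l$ with $\mu^{*l}(g)>0$. The $l$ steps after time $\tau$ are independent of $W_R$, so
$$\mu^{*l}(g)\;\bE\Big|\int f(W_Rgx)\,d\nu(x)-M_\tau\Big|\leq\bE|M_{\tau+l}-M_\tau|.$$
The right side tends to $0$, because $\tau\to\infty$ as $R\to\infty$.
\end{proof}

Identify $\bT^d$ with $[0,1)^d$, and let $\cP_n$ be its partition into dyadic cubes of side $2^{-n}$. Cubes of measure zero are omitted from all sums. Put $c_0=s/(8d)$.

\begin{lemma}\label{lem:light}
Let $\nu$ be stationary and atomless, and let $\eta>0$. There is an integer $k$ such that, for infinitely many $n$, there is a measure $\nu_n\leq\nu$ of mass at least $c_0$ for which
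$$\rho_n=\sum_{Q\in\cP_n}\frac{(\nu_n\otimes\nu_n)|_{Q\times Q}}{\nu(Q)}\qquad\text{satisfies}\qquad\rho_n\{(x,y):|x-y|<2^{-n-k}\}\leq\eta.$$
\end{lemma}

\begin{proof}
Since $\nu=\bE[w_t\nu]$, convexity gives
$$\sum_{Q\in\cP_n}\nu(Q)^2\leq\bE\sum_{Q\in\cP_n}(w_t\nu)(Q)^2\leq\iint\bP\big(|w_t(x-y)|\leq\sqrt d\,2^{-n}\big)\,d\nu(x)\,d\nu(y).$$
The diagonal is null, so letting $t\to\infty$ and using \eqref{eq:repel} bounds the left side by $O(2^{-sn})$. By Jensen's inequality, the entropy $H_n=-\sum_{Q\in\cP_n}\nu(Q)\log_2\nu(Q)$ is at least $sn-O(1)$. Fix $k\geq8/s$ with $3^d2^{-sk/4}\leq\eta$. Then $H_{n+k}-H_n\geq sk/2$ for infinitely many $n$.

For such $n$, call $Q'\in\cP_{n+k}$ \textit{light} if $\nu(Q')\leq2^{-sk/4}\nu(Q)$, where $Q\in\cP_n$ contains $Q'$. Let $\nu_n$ be the restriction of $\nu$ to the light cubes, and let $p$ be its mass. Applying Jensen's inequality to the light terms, we get
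$$\frac{sk}2\leq\sum_{Q'}\nu(Q')\log_2\frac{\nu(Q)}{\nu(Q')}\leq\frac{sk}4+p\log_2\frac{2^{dk}}p\leq\frac{sk}4+pdk+1.$$
Hence $p\geq c_0$. Finally, a ball of radius $2^{-n-k}$ meets at most $3^d$ cubes of $\cP_{n+k}$, so its intersection with $Q$ has $\nu_n$-mass at most $\eta\,\nu(Q)$.
\end{proof}

\begin{prop}\label{prop:stiff}
The only atomless stationary probability measure is $\lambda$.
\end{prop}

\begin{proof}
It suffices to show that every such measure $\nu$ satisfies $\nu\geq c_0\lambda$. Indeed, $(\nu-c_0\lambda)/(1-c_0)$ is then another one, and iteration gives $\nu\geq(1-(1-c_0)^j)\lambda$ for all $j$.

Fix $\eta>0$, take $F$ and $c$ from Lemma~\ref{lem:generic}, and let $\omega$ be the uniform measure on $F$. For $1\leq M\leq\infty$, let $\cK_M$ be the set of probability measures that dominate some positive measure $\sigma$ with
$$\sigma(\bT^d)\geq c_0\qquad\text{and}\qquad|\widehat\sigma(m)|^2\leq5\eta\quad\text{for all }m\in\bZ^d\text{ with }0<|m|\leq M.$$
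These sets are convex, and $\cK_\infty$ is $G$-invariant. By weak compactness they are closed, and $\cK_\infty=\bigcap_{M<\infty}\cK_M$.

We claim that $\omega*\nu\in\cK_M$ for every finite $M$. Granting this, $\omega*\nu$ lies in $\cK_\infty$, and hence so does $\nu=\lim_R\bE[W_R(\omega*\nu)]$, by Lemma~\ref{lem:mart}. Letting $\eta\to0$ then gives $\nu\geq c_0\lambda$.

To prove the claim, take $k$ from Lemma~\ref{lem:light}, and define $a$ and $\theta$ by
$$a\sqrt d\,MC_\mu\max_{\gamma\in F}\|\gamma\|^3=\tfrac12,\qquad\theta=c^3a2^{-k}.$$
Take $g_0,\dots,g_L$ and $B$ from Lemma~\ref{lem:AP}, with $L\geq1/(\eta\theta)$ and $\delta=\eta/(2\pi)$. Let $n$ be one of the integers given by Lemma~\ref{lem:light}, so large that $R=a2^n/\|B\|\geq1$. Consider the random element
$$g=\gamma_1W_R\,\gamma_2\,g_i\,\gamma_3,$$
where $\gamma_1,\gamma_2,\gamma_3$ are uniform in $F$, the index $i$ is uniform in $\{1,\dots,L\}$, and all five factors are independent. We show that $\sigma=\bE[g\nu_n]$ witnesses $\bE[g\nu]\in\cK_M$. Its mass is at least $c_0$. For $0<|m|\leq M$, Cauchy--Schwarz gives
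\begin{equation}\label{eq:CS}
|\widehat\sigma(m)|^2\leq\bE\sum_{Q\in\cP_n}\frac1{\nu(Q)}\Big|\int_Qe(m\cdot gx)\,d\nu_n(x)\Big|^2=\int\bE\,e\big(m\cdot g(x-y)\big)\,d\rho_n(x,y).
\end{equation}
The measure $\rho_n$ has mass at most $1$. Outside a set of $\rho_n$-mass at most $\eta$, the vector $z=x-y\in\bR^d$ satisfies $2^{-n-k}\leq|z|\leq\sqrt d\,2^{-n}$.

Fix such a $z$, and consider the linear functional $\ell(X)=m\cdot\gamma_1W_R\gamma_2X\gamma_3z$. By the choice of $a$, we always have $|\ell(X)|\leq\|X\|/(2\|B\|)$. Applying Lemma~\ref{lem:generic} to $\gamma_3,\gamma_2,\gamma_1$ in turn, we find that with probability at least $1-3\eta$,
$$\tfrac12\geq|\ell(B)|\geq c^3|m|\,\|W_R\|\,\|B\|\,|z|\geq\theta.$$
On this event, summing a geometric series gives
$$\Big|\frac1L\sum_{i=1}^Le(\ell(g_i))\Big|\leq\Big|\frac1L\sum_{i=1}^Le(i\ell(B))\Big|+\pi\delta\leq\frac1{2L\theta}+\pi\delta\leq\eta.$$
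Thus $|\bE\,e(m\cdot gz)|\leq4\eta$, and \eqref{eq:CS} is at most $5\eta$. So $\bE[g\nu]\in\cK_M$. As $n\to\infty$, Lemma~\ref{lem:mart} gives $\bE[g\nu]\to\omega*\nu$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Any limit point $\nu$ of the averages is stationary, so it suffices to show that it has no atoms. Given $x\in\bT^d$ and $r>0$, choose an integer $q\geq1$ with $|qx|<r$. Since $qz\neq0$, \eqref{eq:repel} shows that the open set $\{y:|qy|<r\}$ has $\nu$-measure at most $Cr^s$. This set contains $x$, and $r$ is arbitrary, so $\nu(\{x\})=0$.
\end{proof}

\section{Proof of the bound for rational points}

The algebra $\cA$ is simple, since it acts faithfully and irreducibly. Let $\Lambda$ be the ring of integer matrices in $\cA$, and put $\Lambda_p=\Lambda\otimes\bZ_p$. Let $\overline G$ be the closure of $G$ in $\prod_p\Lambda_p^\times$. Let $H$ be the Zariski closure of $G$, a connected $\bQ$-group. Constants in this section depend only on $G$.

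\begin{thm}[Strong approximation, {\cite[Theorem 5.4]{No}}]\label{thm:SA}
Let $\widetilde H\leq\operatorname{GL}_n$ be a connected, simply connected, semisimple $\bQ$-group. Every finitely generated Zariski-dense subgroup of $\widetilde H(\bZ)$ has open closure in $\prod_p\widetilde H(\bZ_p)$.
\end{thm}

\begin{lemma}\label{lem:U}
The group $\overline G$ contains a product $\prod_pU_p$ of compact groups $U_p\leq\Lambda_p^\times$ with the following properties.
\begin{enumerate}
\item[(i)] There are a basis $X_1,\dots,X_r\in\Lambda$ of the Lie algebra of $H$ and $t_0\geq2$ such that $\exp(p^tX_a)\in U_p$ for all $p$, all $a$ and all $t\geq t_0$.
\item[(ii)] For all large $p$, the group $U_p$ is generated by elements that are unipotent modulo $p$, and the matrices $u-1$ with $u\in U_p$ span $\Lambda_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall why $H$ is semisimple. It is reductive, by irreducibility. The centre of $\cA$ is $\bR$ or $\bC$, so the centre $K$ of $\Lambda\otimes\bQ$ is $\bQ$ or an imaginary quadratic field. The determinant over $K$ maps $G$ into the finite group of units of the ring of integers of $K$. By connectedness it is trivial on $H$, so $H$ has finite centre.

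Let $\iota:\widetilde H\to H$ be the simply connected cover. The group $\iota(\widetilde H(\bZ))$ is commensurable with $H(\bZ)$ \cite[Theorem 4.1]{PR}. So $\Gamma=\widetilde H(\bZ)\cap\iota^{-1}(G)$ maps, with finite kernel, onto a subgroup of finite index in $G$. In particular $\Gamma$ is finitely generated and Zariski dense. By Theorem~\ref{thm:SA}, its closure contains a principal congruence subgroup $\prod_p\widetilde U_p$. Put $U_p=\iota(\widetilde U_p)$. Property (i) follows by applying $d\iota$ to a sufficiently divisible integral basis of the Lie algebra of $\widetilde H$.

For large $p$, the group $\widetilde U_p=\widetilde H(\bZ_p)$ maps onto $\widetilde H(\bF_p)$ with pro-$p$ kernel. The group of $\bF_p$-points of a simply connected semisimple group is generated by its elements of $p$-power order \cite[Theorem 12.4]{St}. Hence $U_p$ is generated by pro-$p$ subgroups, whose elements are unipotent modulo $p$. Finally, $\iota(\Gamma)$ spans $\cA$, so the matrices $g-1$ with $g\in\iota(\Gamma)$ span a nonzero ideal, which must be $\cA$. They therefore generate a subgroup of finite index in $\Lambda$, and they span $\Lambda_p$ for large $p$.
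\end{proof}

\begin{lemma}\label{lem:curve}
There are integers $D,N\geq1$ such that, for all but finitely many prime powers $p^j$, there is a map $P:\bZ\to U_p$ with $P(0)=1$ and the following properties.
\begin{enumerate}
\item[(a)] $P(n)\equiv\sum_{i=0}^D\binom niA_i\pmod{p^j}$ for some $A_i\in\Lambda_p$.
\item[(b)] The $\bZ_p$-span of the matrices $P(n)-1$ contains $Np^{\lfloor j/2\rfloor}\Lambda_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a bounded number of words $g$ of bounded length, in letters $u\in U_p$ with $(u-1)^{O(1)}\equiv0\pmod{p^j}$, such that the span of the matrices $g-1$ contains $Np^{\lfloor j/2\rfloor}\Lambda_p$. Indeed, let $u_1\cdots u_l$ be the concatenation of these words. By interpolation, choose integer-valued polynomials $f_1,\dots,f_l$ of degree less than $2^l$ such that $(f_1(n),\dots,f_l(n))$ runs through $\{0,1\}^l$ for $0\leq n<2^l$, starting at $0$. Then $P(n)=u_1^{f_1(n)}\cdots u_l^{f_l(n)}$ satisfies (a) by the binomial theorem, and it takes each $g$ as a value.

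\textbf{Case 1:} $j\geq j_0$, where $j_0$ is a large constant. Since $H$ is connected, $\cA$ is generated by $1$ and the $X_a$. So the nonconstant monomials in the $X_a$ span a nonzero ideal, which must be $\cA$. Fix finitely many of them, of degree at most $b$, whose $\bZ$-span contains $N\Lambda$ for some $N\geq1$. Put $t=\lfloor j/(2b)\rfloor$ and $u_a=\exp(p^tX_a)$. We choose $j_0$ so that $t\geq t_0+\log_2N$. Then $u_a\in U_p$, and
$$(u_a-1)^{4b}\equiv0\pmod{p^j},\qquad p^{-t}(u_a-1)-X_a\in p^{t-1}\Lambda_p\subset pN\Lambda_p.$$
By Nakayama's lemma, the span of the same monomials in the $p^{-t}(u_a-1)$ still contains $N\Lambda_p$. Hence the span of these monomials in the $u_a-1$ contains $Np^{tb}\Lambda_p$, and $tb\leq\lfloor j/2\rfloor$. Expanding writes each such monomial as an integer combination of matrices $g-1$, where $g$ is a word of length at most $b$ in the $u_a$.

\textbf{Case 2:} $j<j_0$ and $p$ is large. The letters are now the $u\in U_p$ that are unipotent modulo $p$. They satisfy $(u-1)^{dj_0}\equiv0\pmod{p^j}$. Let $V_i\subset\Lambda/p\Lambda$ be the span of the $g-1$ over all words $g$ of length at most $i$. The identity $ug-1=u(g-1)+(u-1)$ gives $V_{i+1}=V_1+\sum_uuV_i$. So the $V_i$ increase strictly until they stabilize, as in \cite[Section 5]{BF2}. By Lemma~\ref{lem:U}(ii), $V_{d^2}=\Lambda/p\Lambda$. Thus at most $d^2$ words, of length at most $d^2$, give matrices $g-1$ that span $\Lambda/p\Lambda$, and hence $\Lambda_p$.
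\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
First let $\chi:\Lambda_p\to\bQ/\bZ$ be an additive character of order $p^j$. We claim that
\begin{equation}\label{eq:local}
\Big|\int_{U_p}e(\chi(u))\,du\Big|\ll p^{-j/(4D)}.
\end{equation}
We may ignore finitely many $p^j$, and so take $P$ from Lemma~\ref{lem:curve}. By invariance of Haar measure, we may replace $u$ by $uP(n)$ and average over $n$. For fixed $u$, (a) shows that $\chi(uP(n))-\chi(u)$ agrees modulo $1$ with a rational polynomial of degree at most $D$ that vanishes at $0$. By (b), its values generate a subgroup of $\bQ/\bZ$ of order at least $p^{j/2}/N$. So the common denominator of its coefficients is at least this large, and Theorem~\ref{thm:hua} gives \eqref{eq:local}.

Now let $\chi(X)=m\cdot Xz$. This is a character of $\Lambda$ of some finite order $q'$, and it extends to $\prod_p\Lambda_p$. With $U=\prod_pU_p$, we have
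$$\frac1{|Gz|}\sum_{x\in Gz}e(m\cdot x)=\int_{\overline G}\int_Ue(\chi(gu))\,du\,dg.$$
For each $g$, the character $X\mapsto\chi(gX)$ also has order $q'$. So the inner integral is a product of integrals as in \eqref{eq:local}, one for each $p^j$ exactly dividing $q'$. Apart from finitely many prime powers, each factor has modulus at most $p^{-j/(8D)}$. The average is therefore $O\big((q')^{-1/(8D)}\big)$.

It remains to check that $q\ll|m|^dq'$. By irreducibility, the vectors $X^Tm$ span $\bR^d$ as $X$ runs through a fixed basis of $\Lambda$. Take $d$ independent ones as the rows of an integer matrix $T$. Then $T(q'z)=0$ in $\bT^d$, so $q$ divides $q'\det T$, and $0<|\det T|\ll|m|^d$.
\end{proof}

\section{Proof of the Glasner property}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $Y$ is finite. We apply Lemma~\ref{lem:moment} to its points, with $\kappa_N=\frac1N\sum_{n=1}^N\mu^{*n}$. If $z$ is irrational, then $a(m,z)=0$ by Theorem~\ref{thm:B}. If $z$ has order $q$, then by the maximum principle the only stationary probability measure on the finite orbit $Gz$ is the uniform one. So $\kappa_N*\delta_z$ tends to it, and $a(m,z)\leq C(|m|^d/q)^c$ by Theorem~\ref{thm:C}.

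Thus $a(m,z)>t$ forces $z$ to have order at most $q_0=|m|^d(C/t)^{1/c}$. There are at most $q_0^{d+1}$ such points, and this is at most $(2|m|/t)^K$ for a suitable $K=K(G)$. Lemma~\ref{lem:moment} now gives the theorem.
\end{proof}

The results of \cite{BF2} on product actions are deduced there from a theorem on polynomial matrices. Lemma~\ref{lem:moment} gives that theorem as well, with a polynomial bound.

\begin{mainthm}[compare {\cite[Theorem D]{BF2}}]
For every $d\times d$ matrix $A(x)$ over $\bZ[x]$ there is $C>0$ with the following property. Let $y_1,\dots,y_k\in[0,1)^d$ be such that the polynomial $m\cdot(A(x)-A(0))(y_i-y_j)$ is nonzero whenever $m\in\bZ^d\setminus\{0\}$ and $i\neq j$. If $k>\epsilon^{-C}$, then for some $n\in\bZ$ the points $A(n)y_i$ are $\epsilon$-dense in $\bT^d$.
\end{mainthm}

\begin{proof}
Let $\kappa_N=\frac1N\sum_{n=1}^N\delta_{A(n)}$, and let $D\geq1$ bound the degree of $A$. For fixed $m$ and $i$, the polynomials $m\cdot(A(x)-A(0))(y_i-y_j)$ are distinct as $j$ varies, and their coefficients are $O_A(|m|)$. By Theorem~\ref{thm:hua}, those with $a(m,y_i-y_j)>t$ have rational coefficients with common denominator $O_D(t^{-2D})$. There are at most $(2|m|/t)^K$ such polynomials for a suitable $K=K(A)$, so Lemma~\ref{lem:moment} applies.
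\end{proof}

\end{document}
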